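\documentclass{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

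\title[Free convolution powers with random exponents]{Operator models and rigidity for free convolution powers with random exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $V$ be free over a $\mathrm{C}^*$-algebra $\cB$, with $E[VbV^*]=b$ for $b\in\cB$. Charlesworth and Jekel showed that an algebraic relation on $V$ makes $V^*XV$ a model for a free convolution power of the law of $X$. We first remove this relation: for every $V$, the $R$-transform of $V^*XV$ is obtained by substituting that of $X$ into the cumulants of the family $(V^*cV)_{c\in\cB}$, which acts as a random exponent. Second, we deduce necessary and sufficient conditions for $V$ to realize convolution powers. Finally, we prove a converse: every nonzero substitution of this form that preserves positivity, even just for single self-adjoint variables, is realized by some $V$. For $\cB=\C$, the nonzero admissible exponents are exactly the distributions on $[0,\infty)$ with harmonic mean at least one.
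\end{abstract}

\maketitle

\section{Introduction}

Adding $n$ independent copies of a random variable multiplies its cumulant generating function $K$ by $n$. If the number of copies is a random variable $N$, independent of the summands, then multiplication turns into composition, and the sum has cumulant generating function $K_N\circ K$.

In free probability the part of $K$ is played by the series $C_\mu(z)=zR_\mu(z)$, and the multiplier need not be an integer. The series $tC_\mu$ belongs to a probability measure $\mu^{\boxplus t}$ when $t$ is large, by Bercovici and Voiculescu \cite{BV}, and in fact whenever $t\geq1$, by Nica and Speicher \cite{NS}. The latter model $\mu^{\boxplus t}$ by compressing with a free projection.

Over a unital $\mathrm{C}^*$-algebra $\cB$, the exponent becomes a linear map $\eta:\cB\to\cB$, and $\mu^{\boxplus\eta}$ is defined by $R_{\mu^{\boxplus\eta}}=\eta\circ R_\mu$. Anshelevich, Belinschi, F\'evrier, and Nica \cite{ABFN} proved that it is positive if $\eta-\id$ is completely positive. Shlyakhtenko \cite{Sh} gave a Fock space model of the form $V^*XV$, and proved that this condition on a nonzero completely positive $\eta$ is needed if joint laws of all tuples are to remain positive. Charlesworth and Jekel \cite[Theorem 3.1]{CJ} then found a common generalization of the two models. Suppose that $V$ is free from a self-adjoint $X$ with law $\mu$, and that
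\begin{align}
Vb_1V^*b_2V&=Vb_1\eta(b_2)&&\text{for }b_1,b_2\in\cB,\label{eq:CJ}\\
E[VbV^*]&=b&&\text{for }b\in\cB.\label{eq:norm}
\end{align}
Their theorem states that $V^*XV$ has law $\mu^{\boxplus\eta}$ with respect to $\tilde E[T]=E[VTV^*]$.

Condition \eqref{eq:norm} just says that $\tilde E$ is a conditional expectation, so it is needed for the statement to make sense. Our first result, Theorem \ref{thm:formula}, dispenses with \eqref{eq:CJ}. Writing $\tilde R$ for $R$-transforms with respect to $\tilde E$, we show that
\begin{equation}\label{eq:main}
\tilde R_{V^*XV}(z)=\tilde R_{V^*cV}(z)\big|_{c=R_X(z)}.
\end{equation}
The map $c\mapsto V^*cV$ takes the place of $\eta$. Since its values are random variables, we call it a \emph{random exponent}. When $\cB=\C$ and $\rho$ is the law of $V^*V$ under $\tilde E$, the law $\nu$ of $V^*XV$ satisfies $C_\nu=C_\rho\circ C_\mu$, just as for a classical random sum. (This is different from the random sums of \cite{BoV}, where the state is averaged over a classical number of summands.) The proof is a modification of the one in \cite{CJ}, which builds on arguments of Haagerup \cite{Ha}, Lehner \cite{Le}, and Dykema \cite{Dy}.

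Our second result, Theorem \ref{thm:rigidity}, replaces \eqref{eq:CJ} by the exact condition. For any given law $\mu$, the operator $V$ realizes the $\eta$-convolution powers of both $\mu$ and $\mu\boxplus\mu$ if and only if
\[
\tilde E\big[(V^*cV-\eta(c))^*(V^*cV-\eta(c))\big]=0
\]
for all $c$ in the span of the values of the free cumulants of $\mu$. The law $\mu\boxplus\mu$ can be omitted if $\eta(c)=\tilde E[V^*cV]$, or if $\cB=\C$, but an example shows that it cannot be omitted in general. Whether $V$ realizes $\mu^{\boxplus\eta}$ for \emph{all} $\mu$ is decided by four moments of one test variable.

Our third result, Theorem \ref{thm:converse}, shows that the model $V^*XV$ is exhaustive. Consider an arbitrary nonzero substitution
\[
R_\mu(z)\longmapsto\sum_{k\geq1}\Phi_k\big(R_\mu(z),z,R_\mu(z),\dots,z,R_\mu(z)\big),
\]
where the $\Phi_k$ are multilinear and exponentially bounded. We prove that it sends laws to laws if and only if it has the form \eqref{eq:main} for some $V$. This happens exactly when the $\Phi_k$ are the cumulants of a random exponent that dominates $c\mapsto ce$ in the completely positive order, where $e$ is the projection associated with the expectation. No positivity of the $\Phi_k$ is assumed, and it suffices to test single self-adjoint variables. The positivity theorems of \cite{ABFN,Sh} concern the linear case, in which $\Phi_k=0$ for $k\geq2$.

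For $\cB=\C$, the result reads as follows. Let $f\neq0$ be analytic near $0$ with $f(0)=0$. Then $f\circ C_\mu$ is the cumulant series of a probability measure for every compactly supported $\mu$ if and only if $f=C_\rho$ for a compactly supported probability measure $\rho$ with
\begin{equation}\label{eq:harmonic}
\rho([0,\infty))=1\qquad\text{and}\qquad\int t^{-1}\,d\rho(t)\leq1.
\end{equation}
Here $0^{-1}=\infty$. Point masses give the range $t\geq1$ of Nica and Speicher.

The paper is organized as follows. Section \ref{sec:prelim} collects background on correspondences, cumulants, and transforms. Section \ref{sec:real} proves \eqref{eq:main} and constructs operators with a prescribed random exponent. Section \ref{sec:rigid} treats the realization of ordinary convolution powers, and Section \ref{sec:converse} classifies the substitutions that preserve positivity.

\section{Preliminaries}\label{sec:prelim}

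Throughout, $\cB$ is a unital $\mathrm{C}^*$-algebra, and all operators are bounded. The facts recalled without proof can be found in \cite{La}, \cite{Vo}, \cite{Sp}, and \cite[Chapter 9]{MS}.

\subsection{\texorpdfstring{$\cB$}{B}-valued probability spaces and correspondences}

A \emph{$\cB$-valued probability space} $(\cA,E)$ consists of a unital inclusion $\cB\subseteq\cA$ of $\mathrm{C}^*$-algebras and a conditional expectation $E:\cA\to\cB$, not necessarily faithful. Subalgebras $\cA_1,\cA_2\supseteq\cB$ are \emph{free} if $E$ vanishes on all alternating products of their centered elements. In that case $M_n(\cA_1)$ and $M_n(\cA_2)$ are free over $M_n(\cB)$. Free copies of the variables in two given spaces exist in their reduced amalgamated free product. Maps are applied to matrices entrywise, and an operator $V$ is identified with $V\otimes I_n$.

A \emph{correspondence} is a right Hilbert $\cB$-module $\cH$ with a unital left action of $\cB$ by elements of $\cL(\cH)$, the algebra of adjointable operators. It is \emph{pointed} if it comes with a vector $\xi$ such that $\ip{\xi,\xi}=1$ and $b\xi=\xi b$ for $b\in\cB$. Then $T\mapsto\ip{\xi,T\xi}$ is a conditional expectation on $\cL(\cH)$. Every conditional expectation is represented in this way by the GNS construction.

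A linear map $\Lambda:\cB\to\cL(\cK)$ is completely positive if and only if
\begin{equation}\label{eq:cp}
\sum_{i,j}\ip{k_i,\Lambda(a_i^*a_j)k_j}\geq0
\end{equation}
for all finite families $a_i\in\cB$ and $k_i\in\cK$. In that case there are a correspondence $\cN$ and an adjointable map $W:\cK\to\cN$ with $\Lambda(c)=W^*cW$; see \cite[Chapters 4 and 5]{La}.

\subsection{\texorpdfstring{$\cB$}{B}-valued laws and cumulants}\label{sec:laws}

A \emph{formal law} is a unital $\cB$-bimodule map $\nu$ from an algebra of non-commutative polynomials over $\cB$ to $\cB$. It is \emph{positive} if $\nu(P^*P)\geq0$ for all $P$. The \emph{law} of a self-adjoint tuple $X$ in $(\cA,E)$ is $P\mapsto E[P(X)]$.

Conversely, a positive formal law with exponentially bounded moments is the law of a tuple of bounded operators. Indeed, if $T$ is a self-adjoint generator and $k$ is the GNS vector of a polynomial, then the Cauchy--Schwarz inequality gives $\norm{Tk}\leq\norm{k}^{1-2^{-j}}\norm{T^{2^j}k}^{2^{-j}}$, and we can let $j\to\infty$.

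The free cumulants $\kappa_n$ are the $\cB$-balanced multilinear maps determined by
\begin{equation}\label{eq:mc}
E[T_1\cdots T_n]=\sum_{\pi\in NC(n)}\kappa_\pi(T_1,\dots,T_n).
\end{equation}
Here $\kappa_\pi$ applies a cumulant to each block of the non-crossing partition $\pi$, with the values of inner blocks inserted as coefficients. By M\"obius inversion, $\kappa_n$ is a linear combination of similarly nested expectations. A cumulant of order at least two vanishes if one of its entries lies in $\cB$. In a $\cB$-valued probability space we also have $\kappa_n(T_1,\dots,T_n)^*=\kappa_n(T_n^*,\dots,T_1^*)$ and $\norm{\kappa_n(T_1,\dots,T_n)}\leq16^n\prod_i\norm{T_i}$.

A formal law can be specified by prescribing its cumulants arbitrarily. This is a purely algebraic fact, which holds over any unital algebra. For a law $\mu$ of one variable $X$, put
\[
\kappa_n^\mu(b_1,\dots,b_{n-1})=\kappa_n(Xb_1,\dots,Xb_{n-1},X).
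\]
For a bounded linear map $\eta:\cB\to\cB$, the formal law $\mu^{\boxplus\eta}$ is the one with cumulants $\eta\circ\kappa_n^\mu$. In particular $\mu\boxplus\mu$ has cumulants $2\kappa_n^\mu$.

\begin{lemma}\label{lem:vanish}
Let $(\cH,\xi)$ be a pointed correspondence and $T_1,\dots,T_n\in\cL(\cH)$. Then $\kappa_n(T_1,\dots,T_n)=0$ in each of the following cases.
\begin{enumerate}[(1)]
\item For some $i$, there is a sub-bimodule containing $\xi$ which is annihilated by $T_i$ and invariant under $T_{i+1},\dots,T_n$.
\item $T_n\xi=0$ or $T_1^*\xi=0$.
\item $n\geq2$, and $T_n\xi\in\cB\xi$ or $T_1^*\xi\in\cB\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\kappa_n$ in terms of nested expectations. In each term, the block of $i$ contributes $\ip{\xi,\cdots T_iw\xi}$, where $w$ is a word in $\cB$ and $T_{i+1},\dots,T_n$. This is zero. For (2), apply (1) to $\cB\xi$, and take adjoints. Case (3) reduces to (2) on subtracting an element of $\cB$ from $T_n$ or $T_1$.
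\end{proof}

\subsection{Analytic transforms}

For $T\in\cA$, not necessarily self-adjoint, and small $u,z\in\cB$, let
\[
M_T(u)=E[(1-uT)^{-1}u],\qquad R_T(z)=\sum_{n\geq1}\kappa_n(Tz,\dots,Tz,T).
\]
We have $\norm{R_T(z)}\leq32\norm{T}$ when $\norm{z}\norm{T}\leq1/32$. Formula \eqref{eq:mc} gives
\begin{equation}\label{eq:MR}
g=(1-uR_T(g))^{-1}u,\qquad\text{where }g=M_T(u),
\end{equation}
and this relation determines $R_T$. It also holds for formal laws, as an identity of formal power series. For small invertible $z$, it says that $d=R_T(z)$ solves
\begin{equation}\label{eq:R}
E[(z^{-1}+d-T)^{-1}]=z.
\end{equation}
The left side is $M_T((1+zd)^{-1}z)$, and $M_T$ is injective near $0$. Hence \eqref{eq:R} has at most one solution $d$ in a given bounded set once $z$ is small enough.

All of this applies over $M_n(\cB)$. Cumulants of matrices are computed from those of their entries by the rule of matrix multiplication. In particular, let $T=\diag(X_1,\dots,X_n)$, and let $z$ have $b_1,\dots,b_{n-1}$ on its superdiagonal and zeros elsewhere. Then $R_T(z)$ is upper triangular, and its $(p,q)$ entry is
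\begin{equation}\label{eq:cI}
c_I:=\kappa_{|I|}(X_pb_p,\dots,X_{q-1}b_{q-1},X_q),\qquad I=\{p,\dots,q\}.
\end{equation}

\section{Realization of convolution powers with random exponents}\label{sec:real}

If $V$ satisfies \eqref{eq:norm}, then $\tilde E[T]=E[VTV^*]$ is completely positive and fixes $\cB$, so it is a conditional expectation. We put a tilde on cumulants and transforms taken with respect to $\tilde E$.

\begin{theorem}\label{thm:formula}
Let $\cA_1,\cA_2$ be free $\mathrm{C}^*$-subalgebras of a $\cB$-valued probability space $(\cA,E)$. Let $V\in\cA_2$ satisfy \eqref{eq:norm}, and put $\Gamma(c)=V^*cV$. Then for every $X\in M_n(\cA_1)$ and all sufficiently small $z\in M_n(\cB)$,
\begin{equation}\label{eq:formula}
\tilde R_{V^*XV}(z)=\tilde R_{\Gamma(R_X(z))}(z).
\end{equation}
Consequently, for $X_1,\dots,X_n\in\cA_1$ and $Y_i=V^*X_iV$,
\begin{equation}\label{eq:cumulants}
\tilde\kappa_n(Y_1b_1,\dots,Y_{n-1}b_{n-1},Y_n)=\sum_{k=1}^n\ \sum_{I_1<\dots<I_k}\tilde\kappa_k\big(\Gamma(c_{I_1})b_{\max I_1},\dots,\Gamma(c_{I_{k-1}})b_{\max I_{k-1}},\Gamma(c_{I_k})\big).
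\end{equation}
The inner sum is over partitions of $\{1,\dots,n\}$ into $k$ intervals, and $c_I$ is given by \eqref{eq:cI}.
\end{theorem}

When $\cB=\C$, the element $\Gamma(c)$ is $c$ times $V^*V$. If $\rho$ is the law of $V^*V$ under $\tilde E$, then \eqref{eq:formula} becomes $R_\nu(z)=R_\mu(z)R_\rho(zR_\mu(z))$, that is, $C_\nu=C_\rho\circ C_\mu$.

Operators $V$ satisfying \eqref{eq:norm} are plentiful. The next construction reduces to that of \cite[Lemma 3.2]{CJ}, up to an additional direct summand, when $\cK=\cB$.

\begin{definition}
Let $(\cK,\Omega)$ be a pointed correspondence, and let $e$ be the projection $k\mapsto\Omega\ip{\Omega,k}$. A linear map $\Gamma:\cB\to\cL(\cK)$ is an \emph{admissible exponent} if $\Lambda(c):=\Gamma(c)-ce$ is completely positive.
\end{definition}

\begin{lemma}\label{lem:model}
For every admissible exponent $\Gamma$ there is a $V$ satisfying \eqref{eq:norm} such that the joint law of $(V^*cV)_{c\in\cB}$ under $\tilde E$ is that of $(\Gamma(c))_{c\in\cB}$ under $\ip{\Omega,\cdot\,\Omega}$.
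\end{lemma}

\begin{proof}
Write $\Lambda(c)=W^*cW$ with $W:\cK\to\cN$. Form the pointed correspondence $\cB\xi\oplus\cN\oplus\cK$, with $E=\ip{\xi,\cdot\,\xi}$. Let $V$ vanish on the first two summands, and put $Vk=\xi\ip{\Omega,k}+Wk$ for $k\in\cK$. Then $V$ is adjointable and $V^*\xi=\Omega$. So $\tilde E=\ip{\Omega,\cdot\,\Omega}$, and \eqref{eq:norm} holds. Finally, $V^*cV$ acts on $\cK$ as $ce+\Lambda(c)=\Gamma(c)$.
\end{proof}

In the proof of \cite[Theorem 3.1]{CJ}, relation \eqref{eq:CJ} serves to express a resolvent through $VzV^*$, an element of $\cA_2$ with expectation $z$. We follow that proof, but use a different element with the same expectation, which is available for every $V$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $z$ be small and invertible, and put
\[
c=R_X(z),\qquad d=\tilde R_{V^*cV}(z),\qquad r=(z^{-1}+d-V^*cV)^{-1},\qquad A=VrV^*.
\]
Both $c$ and $d$ stay bounded as $z\to0$, so $\norm{r}=O(\norm{z})$, and the geometric series below converge. By \eqref{eq:R} we have $E[A]=\tilde E[r]=z$. Thus $A^\circ=A-z$ is a centered element of $M_n(\cA_2)$.

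Next put $S=X-c$ and $\Theta=S(1-zS)^{-1}$, which lie in $M_n(\cA_1)$. Since $z\Theta z=(z^{-1}+c-X)^{-1}-z$, equation \eqref{eq:R} shows that $\Theta$ is centered as well. Now
\[
V(z^{-1}+d-V^*XV)^{-1}V^*=V(r^{-1}-V^*SV)^{-1}V^*=\sum_{k\geq0}(AS)^kA=(1-AS)^{-1}A.
\]
Using $1-AS=(1-A^\circ\Theta)(1-zS)$ and $(1-zS)^{-1}=1+z\Theta$, we can rewrite this as
\[
(1+z\Theta)\sum_{k\geq0}(A^\circ\Theta)^k(z+A^\circ).
\]
After multiplying out, one term equals $z$. Every other term is an alternating product of the centered elements $A^\circ$ and $\Theta$, possibly with a factor $z$ at either end. By freeness,
\[
\tilde E[(z^{-1}+d-V^*XV)^{-1}]=z.
\]
Uniqueness in \eqref{eq:R} gives $d=\tilde R_{V^*XV}(z)$. Both sides of \eqref{eq:formula} are analytic near $0$, so the equality extends to non-invertible $z$.

For \eqref{eq:cumulants}, take $X=\diag(X_1,\dots,X_n)$ and the superdiagonal $z$ used in \eqref{eq:cI}. The matrix $\Gamma(R_X(z))$ is upper triangular with entries $\Gamma(c_I)$. The $(1,n)$ entries of the two sides of \eqref{eq:formula} are therefore the two sides of \eqref{eq:cumulants}.
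\end{proof}

\section{Rigidity and almost sure identities}\label{sec:rigid}

We now determine when the random exponent acts like a deterministic one. Fix $V$ satisfying \eqref{eq:norm}. Write $\mu^V$ for the law of $V^*XV$ under $\tilde E$, where $X$ has law $\mu$ and is free from $V$. Put
\[
\eta_V(c)=\tilde E[V^*cV].
\]
We say that $T=T'$ \emph{almost surely} if $\tilde E[(T-T')^*(T-T')]=0$.

For a law $\mu$, let $\cS_k$ be the closed linear span of the values of $\kappa_1^\mu,\dots,\kappa_k^\mu$, with $\cS_0=0$. Let $\cS$ be the closure of $\bigcup_k\cS_k$. These subspaces of $\cB$ are closed under adjoints. Call $\mu$ \emph{resonant} if there is a $k\geq1$ with both $\cS_k\neq\cS_{k-1}$ and $\cS_{2k}\neq\cS_{2k-1}$.

\begin{theorem}\label{thm:rigidity}
Let $\mu$ be any $\cB$-valued law, and let $\eta:\cB\to\cB$ be bounded and linear. The following are equivalent:
\begin{enumerate}[(1)]
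\item $V^*cV=\eta(c)$ almost surely for every $c\in\cS$.
\item $\mu^V=\mu^{\boxplus\eta}$, and $\eta=\eta_V$ on $\cS$.
\item $\mu^V=\mu^{\boxplus\eta}$ and $(\mu\boxplus\mu)^V=(\mu\boxplus\mu)^{\boxplus\eta}$.
\end{enumerate}
If $\mu$ is not resonant, they are also equivalent to the single equality $\mu^V=\mu^{\boxplus\eta}$.
\end{theorem}

\begin{corollary}\label{cor:four}
Let $\mu_0$ be a centered law whose variance $\kappa_2^{\mu_0}$ has dense range, such as the semicircular law with variance $\id$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\mu^V=\mu^{\boxplus\eta}$ for every law $\mu$.
\item $\mu_0^V$ and $\mu_0^{\boxplus\eta}$ have the same moments up to order four.
\item $V^*cV=\eta(c)$ almost surely for every $c\in\cB$.
\end{enumerate}
\end{corollary}

For completely positive $\eta$, relation \eqref{eq:CJ} with $b_1=1$ and $b_2=c^*$ gives $(V^*cV-\eta(c))V^*=0$. This implies (3), so the corollary contains \cite[Theorem 3.1]{CJ}.

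When $\cB=\C$, no law is resonant. If moreover $E$ is faithful and $\mu\neq\delta_0$, then the theorem says that $\mu^V=\mu^{\boxplus t}$ if and only if $V(V^*V-t)=0$. Thus a single nonzero law already forces $V$ to be a multiple of a partial isometry, as in the model of \cite{NS}.

The following example shows that \eqref{eq:CJ} is not necessary for a given law, and that the resonance hypothesis cannot be dropped.

\begin{example}
Let $\cB=\C^2$, let $\varphi:\cB\to\C1$ average the two coordinates, and let $\sigma=(1,-1)$. Let $S$ be a centered $\cB$-valued semicircular element with variance $\varphi$, acting on its Fock space. Then $\norm{S}\leq2$ and $R_S=\varphi$. Define $\Gamma(1)=4$ and $\Gamma(\sigma)=S$. For the minimal projections $p_\pm=(1\pm\sigma)/2$, we have
\[
\Gamma(p_\pm)=(4\pm S)/2\geq1\geq p_\pm e.
\]
Since $\cB$ is commutative, $\Gamma$ is admissible. Let $V$ be given by Lemma \ref{lem:model}. The element $V^*\sigma V$ is not almost surely equal to any element of $\cB$, so \eqref{eq:CJ} fails for every $\eta$.

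If $R_\mu(z)=\varphi(z)$, then $\cS=\C1$, and $\mu^V=\mu^{\boxplus4\id}$ by Theorem \ref{thm:rigidity}.

If instead $R_\mu(z)=\sigma+\varphi(z)$, then $\cS_1=\C\sigma$ and $\cS_2=\cB$, so $\mu$ is resonant. By Theorem \ref{thm:formula}, the $R$-transform of $\mu^V$ is $R_{S+4\varphi(z)}(z)=5\varphi(z)$. Hence $\mu^V=\mu^{\boxplus\eta}$ for $\eta=5\varphi$, and $\eta-\id$ is completely positive. Yet condition (1) of Theorem \ref{thm:rigidity} fails.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Let $\Omega$ be the GNS vector of $\tilde E$, let $\Gamma(c)=V^*cV$, and put
\[
\Var(c)=\tilde\kappa_2(\Gamma(c)^*,\Gamma(c))=\tilde E\big[(\Gamma(c)-\eta_V(c))^*(\Gamma(c)-\eta_V(c))\big].
\]
The set $\cZ=\{c:\Var(c)=0\}$ is the kernel of $c\mapsto(\Gamma(c)-\eta_V(c))\Omega$, so it is a closed subspace. Condition (1) says that $\cS\subseteq\cZ$ and $\eta=\eta_V$ on $\cS$.

Write $\nu=\mu^V$, and apply \eqref{eq:cumulants} with all $X_i=X$. The term with $k=1$ is $\eta_V\circ\kappa_n^\mu$. By Lemma \ref{lem:vanish}(3), a term with $k\geq2$ vanishes if $c_{I_1}^*\in\cZ$ or $c_{I_k}\in\cZ$. Therefore $\cS\subseteq\cZ$ implies $\nu=\mu^{\boxplus\eta_V}$. Since $\mu\boxplus\mu$ has the same spaces $\cS_k$ as $\mu$, it follows that (1) implies (2) and (3).

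Now suppose $\cS\not\subseteq\cZ$. Let $\ell$ be minimal with $\cS_\ell\not\subseteq\cZ$, and choose $c=\kappa_\ell^\mu(b_1,\dots,b_{\ell-1})\notin\cZ$. A term with $k\geq2$ can survive only if $|I_1|\geq\ell$ and $|I_k|\geq\ell$. There is no such term for $n<2\ell$, and there is exactly one for $n=2\ell$. With $\mathbf b=(b_{\ell-1}^*,\dots,b_1^*,1,b_1,\dots,b_{\ell-1})$, we obtain
\begin{equation}\label{eq:defect}
\kappa_n^\nu=\eta_V\circ\kappa_n^\mu\quad(n<2\ell),\qquad\kappa_{2\ell}^\nu(\mathbf b)=\eta_V(\kappa_{2\ell}^\mu(\mathbf b))+\Var(c).
\end{equation}
If $\nu=\mu^{\boxplus\eta}$, then $\theta=\eta-\eta_V$ vanishes on $\cS_{2\ell-1}$, while
\begin{equation}\label{eq:theta}
\theta(\kappa_{2\ell}^\mu(\mathbf b))=\Var(c)\neq0.
\end{equation}
This contradicts (2). It also shows that $\cS_{2\ell}\neq\cS_{2\ell-1}$. As $\cS_\ell\neq\cS_{\ell-1}$ by minimality, $\mu$ is resonant. Finally, under (3) we may apply \eqref{eq:theta} to $\mu\boxplus\mu$ too. This multiplies the left side by $2$ and the right side by $4$, which is impossible.

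So $\cS\subseteq\cZ$ holds under (2), under (3), and whenever $\nu=\mu^{\boxplus\eta}$ with $\mu$ not resonant. In each case $\mu^{\boxplus\eta}=\nu=\mu^{\boxplus\eta_V}$. Thus $\eta=\eta_V$ on $\cS$, and (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
The theorem gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. Assume (2), so that the cumulants also agree up to order four. For $\mu_0$ we have $\cS_1=0$ and $\cS_2=\cB$. By \eqref{eq:cumulants}, the variance of $\mu_0^V$ is $\eta_V\circ\kappa_2^{\mu_0}$, whence $\eta=\eta_V$. If $\cZ\neq\cB$, then \eqref{eq:defect} holds with $\ell=2$, and the fourth cumulants differ. So $\cZ=\cB$, which gives (3).
\end{proof}

\section{On positivity and operator models}\label{sec:converse}

The right side of \eqref{eq:cumulants} makes sense with arbitrary multilinear maps in place of the cumulants of $\Gamma$. We show that this yields no further operations on laws.

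\begin{definition}
A \emph{substitution} is a sequence $\Phi$ of multilinear maps $\Phi_k:\cB^{2k-1}\to\cB$, $k\geq1$, with $\norm{\Phi_k}\leq K^k$ for some $K$. If $\mu$ is the joint law of a self-adjoint tuple, then $\Phi(\mu)$ is the formal law whose cumulants are given by \eqref{eq:cumulants}, with the summand replaced by
\[
\Phi_k\big(c_{I_1},b_{\max I_1},\dots,c_{I_{k-1}},b_{\max I_{k-1}},c_{I_k}\big).
\]
\end{definition}

The moments of $\Phi(\mu)$ are exponentially bounded, so it is a law exactly when it is positive.

\begin{theorem}\label{thm:converse}
For a nonzero substitution $\Phi$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\Phi(\mu)$ is positive for every law $\mu$ of one self-adjoint variable.
\item $\Phi(\mu)$ is positive for every joint law $\mu$ of finitely many self-adjoint variables.
\item There is an admissible exponent $\Gamma$ whose cumulants with respect to $\tilde E=\ip{\Omega,\cdot\,\Omega}$ are
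\begin{equation}\label{eq:Phi}
\tilde\kappa_k(\Gamma(c_1)b_1,\dots,\Gamma(c_{k-1})b_{k-1},\Gamma(c_k))=\Phi_k(c_1,b_1,\dots,b_{k-1},c_k).
\end{equation}
\item There is a $V$ satisfying \eqref{eq:norm} such that, for every self-adjoint tuple $(X_j)$ free from $V$ with law $\mu$, the tuple $(V^*X_jV)$ has law $\Phi(\mu)$ under $\tilde E$.
\end{enumerate}
If $\cB=\C$ and $f(w)=\sum_k\Phi_k(1,\dots,1)w^k$, these hold if and only if $f=C_\rho$ for a compactly supported probability measure $\rho$ satisfying \eqref{eq:harmonic}.
\end{theorem}

For example, the free Poisson law of rate $\lambda>0$ has $C_\rho(w)=\lambda w/(1-w)$. Its integral of $t^{-1}$ is $1/(\lambda-1)$ for $\lambda>1$, and is infinite otherwise. So $\lambda C_\mu/(1-C_\mu)$ is the cumulant series of a probability measure for all $\mu$ precisely when $\lambda\geq2$.

Lemma \ref{lem:model} and Theorem \ref{thm:formula} give (3)$\Rightarrow$(4), and (4)$\Rightarrow$(2)$\Rightarrow$(1) is clear. We will prove (2)$\Rightarrow$(3) in general, (1)$\Rightarrow$(2) when $\cB\neq\C$, and (1)$\Rightarrow$(3) when $\cB=\C$.

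\subsection{A moment formula}

Let $\cD$ be the $*$-algebra freely generated over $\cB$ by symbols $\Gamma(c)$, linear in $c\in\cB$, with $\Gamma(c)^*=\Gamma(c^*)$. Let $\tilde E:\cD\to\cB$ be the formal law with cumulants \eqref{eq:Phi}.

Given a pointed correspondence $(\cH,\xi)$, let $\cP$ be the $*$-algebra freely generated over $\cD$ by symbols $y_A$, linear in $A\in\cL(\cH)$, with $y_A^*=y_{A^*}$. Let $\hat\nu:\cP\to\cD$ be the formal $\cD$-valued law with cumulants
\begin{equation}\label{eq:hat}
\hat\kappa_n(y_{A_1}d_1,\dots,y_{A_{n-1}}d_{n-1},y_{A_n})=\Gamma\big(\kappa_n(A_1\tilde E[d_1],\dots,A_{n-1}\tilde E[d_{n-1}],A_n)\big),
\end{equation}
and put $\nu=\tilde E\circ\hat\nu$. This definition is modeled on the cumulants of a free variable over a larger algebra, as computed in \cite{NSS} and used in \cite{Sh}.

\begin{lemma}\label{lem:hat}
If the self-adjoint operators $X_1,\dots,X_s\in\cL(\cH)$ have joint law $\mu$, then $y_{X_1},\dots,y_{X_s}$ have joint law $\Phi(\mu)$ under $\nu$.
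\end{lemma}

\begin{proof}
Let $T=\diag(A_1,\dots,A_n)$ and $y=\diag(y_{A_1},\dots,y_{A_n})$. Working with formal power series in $u\in M_n(\cB)$, put
\[
\hat g=\hat\nu[(1-uy)^{-1}u],\qquad g=\tilde E[\hat g],\qquad c=R_T(g).
\]
By \eqref{eq:hat}, the $\cD$-valued $R$-transform of $y$ is $\Gamma\circ R_T\circ\tilde E$. Thus \eqref{eq:MR} gives $\hat g=(1-u\Gamma(c))^{-1}u$, and so $g=\tilde M_{\Gamma(c)}(u)$. Applying \eqref{eq:MR} to $\Gamma(c)$, we get
\[
g=(1-u\tilde R_{\Gamma(c)}(g))^{-1}u.
\]
Since $g=\nu[(1-uy)^{-1}u]$, this identifies the $R$-transform of $y$ under $\nu$ as $z\mapsto\tilde R_{\Gamma(R_T(z))}(z)$. Now read off the cumulants as at the end of the proof of Theorem \ref{thm:formula}.
\end{proof}

\subsection{Tuples of variables}

\begin{proof}[Proof of \textup{(2)}$\Rightarrow$\textup{(3)}]
By Lemma \ref{lem:hat} and linearity of $A\mapsto y_A$, the law $\nu$ is positive on the algebra generated by $\cB$ and all the $y_A$. For $c\in\cB$, the symbol $y_c$ contributes to the expansion \eqref{eq:mc} of $\hat\nu$ only as a singleton block, with value $\Gamma(c)$. It may therefore be replaced by $\Gamma(c)$ in any moment. Hence $\nu$ is positive on all of $\cP$.

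In particular, $\tilde E$ is positive on $\cD$. Let $(\cK,\Omega)$ be its GNS correspondence. Since $\tilde E$ has exponentially bounded moments, \S\ref{sec:laws} shows that each $\Gamma(c)$ acts as an element of $\cL(\cK)$. We must check that $\Lambda(c)=\Gamma(c)-ce$ is completely positive.

Let $\varphi$ be a state on $\cB$, with GNS representation $H$ and cyclic vector $v$. Take
\[
\cH=\cB\xi\oplus\cB\zeta\oplus(H\otimes\cB),
\]
where the first two summands are trivial correspondences, and $\cB$ acts on the left of the third through $H$. Define $Nh=\zeta\ip{\xi,h}$ and $Lh=v\otimes\ip{\xi,h}$. Both operators are centered, and
\[
\kappa_2(N^*b,N)=b,\qquad\kappa_2(L^*b,L)=\varphi(b)1,\qquad\kappa_2(L^*b,N^*)=0.
\]
Since $NbL=0$ for all $b$, formula \eqref{eq:mc} gives $\kappa_4(L^*b_1,N^*b_2,Nb_3,L)=-\varphi(b_1b_2b_3)1$. Therefore, for $c\in\cB$ and $d,d'\in\cD$,
\begin{align*}
\hat\nu(y_N^*cy_N)&=\Gamma(c),\\
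\hat\nu(y_L^*d^*y_N^*cy_Nd'y_L)&=\varphi\big(\tilde E[d^*\Gamma(c)d']-\tilde E[d^*]c\tilde E[d']\big)\Gamma(1)=\varphi\big(\ip{d\Omega,\Lambda(c)d'\Omega}\big)\Gamma(1).
\end{align*}
The two terms in the second line come from the nested pairing and from the partition with one block.

Let $P=\sum_ia_iy_Nd_i$ with $a_i\in\cB$ and $d_i\in\cD$. The inequality $\nu(P^*P)\geq0$ is \eqref{eq:cp} for $\Gamma$ and the vectors $d_i\Omega$. So $\Gamma$ is completely positive on $\cK$. It is nonzero because $\Phi\neq0$. Thus $\Gamma(1)\neq0$, and we can choose $d\in\cD$ such that $\tilde E[d^*\Gamma(1)d]$ is positive and nonzero. Then
\[
0\leq\nu\big((Py_Ld)^*(Py_Ld)\big)=\varphi\Big(\sum_{i,j}\ip{d_i\Omega,\Lambda(a_i^*a_j)d_j\Omega}\Big)\tilde E[d^*\Gamma(1)d].
\]
As $\varphi$ is arbitrary, \eqref{eq:cp} holds for $\Lambda$.
\end{proof}

\subsection{One variable over a nontrivial algebra}

To deduce (2) from (1), we encode a whole tuple in one operator. Although $A\mapsto y_A$ is not multiplicative, it respects certain products. Write $\equiv$ for congruence modulo the two-sided ideal of $\cP$ generated by the relations
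\begin{equation}\label{eq:product}
y_Ab\equiv y_{Ab},\qquad by_B\equiv y_{bB},\qquad y_Ay_B\equiv y_{AB}\qquad(A\xi=0,\ B^*\xi=0,\ b\in\cB).
\end{equation}
This ideal is closed under adjoints.

\begin{lemma}\label{lem:product}
If $P\equiv Q$, then $\hat\nu(P)=\hat\nu(Q)$.
\end{lemma}

\begin{proof}
Insert the two sides of a relation into a monomial, and expand $\hat\nu$ over non-crossing partitions using \eqref{eq:hat}. By Lemma \ref{lem:vanish}(2), a partition contributes zero if $y_A$ or $y_{Ab}$ is last in its block. Otherwise there is a next entry in that block, and the two sides of the first relation give the same cumulant because $\tilde E[bd]=b\tilde E[d]$. The second relation is symmetric.

If two adjacent points lie in different blocks of a non-crossing partition, then the first ends its block or the second begins its block. So only partitions joining $y_A$ and $y_B$ contribute to a monomial containing $y_Ay_B$. Merging these two points gives a bijection with the non-crossing partitions of one point fewer. It remains to see that
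\[
\kappa_n(\dots,A,B,\dots)=\kappa_{n-1}(\dots,AB,\dots).
\]
For this, expand $E[\cdots AB\cdots]$ by \eqref{eq:mc} in two ways, treating $AB$ first as two entries and then as one. The same bijection matches the terms. By induction on $n$, all matched terms agree except possibly those with a single block, so these agree too.
\end{proof}

The next argument is an algebraic form of a familiar device from perturbation theory \cite{SW}, in which a weak coupling to auxiliary levels produces a prescribed effective operator at second order.

\begin{proof}[Proof of \textup{(1)}$\Rightarrow$\textup{(2)} when $\cB\neq\C$]
Let $X_1,\dots,X_s$ be self-adjoint operators on a pointed correspondence $(\cH_0,\xi)$. We must show that $\nu$ is positive on $\cB\ip{y_{X_1},\dots,y_{X_s}}$. By splitting each operator into its positive and negative parts, we may assume that $X_j\geq0$.

Since $\cB\neq\C$, there are a state $\varphi$ and a self-adjoint $b\in\cB$ with $\varphi(b)=0$ and $\varphi(b^2)=1$. In the GNS representation $(H,v)$ of $\varphi$, the vector $bv$ is a unit vector orthogonal to $v$. Put
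\[
\cH=\cH_0\oplus\cH_1\oplus\dots\oplus\cH_s,\qquad\cH_j=H\otimes\cH_0\quad(j\geq1),
\]
where $\cB$ acts on the left of $\cH_j$ through $H$. Extend each $X_j$ by zero; this does not change the joint law.

Let $p_j$ be the projection onto $v\otimes\cH_0\subseteq\cH_j$, and let $q_j$ be the projection onto its complement in $\cH_j$. Let $A_j$ send $h\in\cH_0$ to $v\otimes X_j^{1/2}h\in\cH_j$, and vanish on the other summands. Define
\[
\Pi=\sum_j(p_j+q_j),\qquad Z=\sum_jj(p_j-q_j),\qquad A=\sum_jA_j,\qquad x_\varepsilon=y_{Z+\varepsilon(A+A^*)}.
\]
By (1) and Lemma \ref{lem:hat}, $\nu$ is positive on $\cB\ip{x_\varepsilon}$ for every real $\varepsilon$.

The operators $\Pi$, $Z$, $p_j$, $q_j$, and $A_j^*$ annihilate $\xi$, and $\Pi$ commutes with $\cB$. With $r=1-y_\Pi$, the relations \eqref{eq:product} give
\[
r^2\equiv r,\qquad rb\equiv br,\qquad y_Zr\equiv y_{q_j}r\equiv y_A^*r\equiv0,\qquad y_Zy_{A_j}\equiv jy_{A_j},\qquad y_Z^n\equiv y_{Z^n}\quad(n\geq1).
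\]
For a polynomial $h$, let $\dot h$ be the coefficient of $\varepsilon$ in $h(x_\varepsilon)$. If $h(t)=t^n$ with $n\geq1$, then the relations above give $\dot hr\equiv y_Z^{n-1}y_Ar$. Hence, for every $h$,
\begin{equation}\label{eq:derivative}
\dot hr\equiv\sum_{j=1}^s\frac{h(j)-h(0)}{j}\,y_{A_j}r.
\end{equation}

Choose real polynomials $f$ and $g_j$ which agree on $\{0,\pm1,\dots,\pm s\}$ with the indicator functions of $\{0\}$ and $\{-j\}$ respectively. Then $f(y_Z)\equiv r$ and $g_j(y_Z)\equiv y_{q_j}$. By \eqref{eq:derivative},
\[
\dot g_jr\equiv0,\qquad\dot fr\equiv-\sum_{i=1}^si^{-1}y_{A_i}r.
\]
Consider $Q_j(\varepsilon)=g_j(x_\varepsilon)\,b\,f(x_\varepsilon)^2$. Its constant term is congruent to $y_{q_j}br\equiv0$. Its coefficient of $\varepsilon$ is congruent to
\[
\dot g_jbr+y_{q_j}b\dot fr+y_{q_j}br\dot f\equiv-j^{-1}y_{D_j}r,\qquad\text{where }D_j=q_jbA_j.
\]
The operator $D_j$ sends $h\in\cH_0$ to $bv\otimes X_j^{1/2}h\in\cH_j$, and vanishes on the other summands. So $D_j^*\xi=0$ and $D_j^*D_j=X_j$, whence $y_{D_j}^*y_{D_j}\equiv y_{X_j}$. For real $\varepsilon\neq0$, we conclude that
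\[
Y_j(\varepsilon):=j^2\varepsilon^{-2}Q_j(\varepsilon)^*Q_j(\varepsilon)\equiv ry_{X_j}r+O(\varepsilon),
\]
where $O(\varepsilon)$ is a polynomial in $\varepsilon$ with coefficients in $\cP$ and no constant term.

Each $Y_j(\varepsilon)$ is a self-adjoint element of $\cB\ip{x_\varepsilon}$, so their joint law under $\nu$ is positive. By Lemma \ref{lem:product}, we may let $\varepsilon\to0$ and find that the joint law of the elements $ry_{X_j}r$ is positive.

Finally, the factors $r$ can be deleted. Consider a word in $\cB$, the $y_{X_j}$, and $y_\Pi$, in which $y_\Pi$ occurs. In every partition, the block containing the last $y_\Pi$ contributes zero, by Lemma \ref{lem:vanish}(1) applied to $\cH_0$. So $\hat\nu$ vanishes on this word. Therefore $(ry_{X_j}r)_j$ and $(y_{X_j})_j$ have the same joint law.
\end{proof}

\subsection{One scalar variable}

When $\cB=\C$ there are no coefficients with which to separate variables, and we use analytic continuation instead. In the linear case the Bernoulli law is the usual obstruction, as in \cite{Sh}. Here we use the semicircular law as well.

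\begin{proof}[Proof of \textup{(1)}$\Rightarrow$\textup{(3)} when $\cB=\C$, and of the last assertion]
The cumulant series of $\Phi(\mu)$ is $f\circ C_\mu$. Taking $\mu=\delta_1$ in (1) shows that $f=C_\rho$ for a compactly supported probability measure $\rho$. We have $\rho\neq\delta_0$, since $\Phi\neq0$.

Put $m(u)=\int(1-ut)^{-1}\,d\rho(t)$. Equation \eqref{eq:MR} reads $m(u)=1+C_\rho(um(u))$. Let $\mu$ be the standard semicircular law or $\frac12(\delta_{-1}+\delta_1)$. In the first case $C_\mu(w)=w^2$, and in the second $C_\mu(w)(1+C_\mu(w))=w^2$. By (1), $\nu=\Phi(\mu)$ is a compactly supported symmetric probability measure. The function
\[
\psi(x)=\int(1-xt^2)^{-1}\,d\nu(t)
\]
is analytic near $(-\infty,0]$. For small $w$, equation \eqref{eq:MR} for $\nu$ gives
\[
\psi\big(w^2/(1+C_\nu(w))^2\big)=1+C_\nu(w).
\]
For small $u$, choose a small $w$ with $C_\mu(w)=um(u)$. Then $1+C_\nu(w)=m(u)$, and so
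\begin{equation}\label{eq:scalar}
\psi(\tau(u))=m(u),\qquad\text{where }\tau(u)=\begin{cases}u/m(u)&\text{in the semicircular case},\\u/m(u)+u^2&\text{in the Bernoulli case}.\end{cases}
\end{equation}
This identity continues analytically to any interval $(a,0]$ on which $m$ is analytic and positive and $\tau\leq0$.

Suppose that $t_0=\min\operatorname{supp}\rho$ is negative, and put $u_0=1/t_0$. We use the semicircular case. On $(u_0,0]$, the function $m$ is analytic and bounded below by a positive constant. So $\tau$ is bounded and nonpositive there, and \eqref{eq:scalar} holds. It gives $U(\tau(u))=u$, where $U(x)=x\psi(x)$. Now
\[
U'(x)=\int(1-xt^2)^{-2}\,d\nu(t)>0\qquad\text{for }x\leq0.
\]
Hence $\tau(u)$ has a finite limit $x_0$ as $u\downarrow u_0$, and $U$ has an analytic inverse near $U(x_0)=u_0$. Thus $\psi\circ U^{-1}$ continues $m$ analytically through $u_0$, with real values on the real axis. By Stieltjes inversion, $\rho$ has no mass near $t_0$, which is a contradiction.

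So $\rho$ is supported on $[0,\infty)$, and $0<m(u)<1$ for $u<0$. We now use the Bernoulli case, in which
\[
\tau(u)=u^2\Big(1-\frac1{|u|m(u)}\Big)\qquad\text{for }u<0.
\]
As $u$ decreases from $0$ to $-\infty$, the quantity $|u|m(u)$ increases strictly from $0$ to $\int t^{-1}\,d\rho(t)$. If this integral exceeded $1$, there would be a $u_1<0$ with $\tau(u_1)=0$ and $\tau<0$ on $(u_1,0)$. Then \eqref{eq:scalar} would give $m(u_1)=\psi(0)=1$, a contradiction. This proves \eqref{eq:harmonic}.

Finally, suppose that $f=C_\rho$, where $\rho$ satisfies \eqref{eq:harmonic}. Let $\cK=L^2(\rho)$ and $\Omega=1$, and let $\Gamma(1)$ be multiplication by $t$. For $k\in\cK$, the Cauchy--Schwarz inequality gives
\[
|\ip{\Omega,k}|^2\leq\int t^{-1}\,d\rho\int t|k|^2\,d\rho\leq\ip{k,\Gamma(1)k}.
\]
Thus $\Gamma(1)\geq e$, so $\Gamma$ is admissible and (3) holds. This completes the proof of Theorem \ref{thm:converse}.
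\end{proof}

\end{document}
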